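\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}_+}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\tA}{\widetilde A}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Arbitrary families of endpoint estimates]{A sharp form of the Marcinkiewicz and Yano theorems for arbitrary families of endpoint estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

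\begin{abstract}
Suppose that a sublinear operator $T$ is known only to have strong, weak or restricted weak type $(p,p)$ norm at most $N(p)$ for all $p$ in a given set. Both the set and the function $N$ are arbitrary. We determine, up to an absolute constant, the pairs $(f,Tf)$ that can occur, and hence all pairs of rearrangement invariant spaces between which every such operator is bounded. For Orlicz spaces we prove that it is enough to test operators of rank one. These results also hold for off-diagonal estimates along any monotone curve in the triangle $p\le q$. On the diagonal we deduce an explicit necessary and sufficient condition on the two Young functions. Two exponents give sharp forms of the Marcinkiewicz theorem. Infinitely many give the sharp form of Yano's extrapolation theorem, for any rate of blow-up at any exponent.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $T$ takes the set $S(X,\mu)$ of integrable simple functions on one measure space to the set $M(Y,\nu)$ of measurable functions on another. Both spaces are $\sigma$-finite, nonatomic and, unless we say otherwise, of infinite measure. Two classical theorems derive estimates for $T$ in Orlicz spaces $L^A$ from estimates in the Lebesgue scale.

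The first, due to Marcinkiewicz, starts from weak type estimates at two exponents. Zygmund \cite{Zy} and Str\"omberg \cite{St} gave conditions under which its conclusion extends to Orlicz spaces. Cianchi \cite{Ci} found necessary and sufficient conditions for hypotheses of restricted weak type. Our starting point is the following result; see also \cite{KPP}.

\begin{theorem}[Kerman, Rawat and Singh, \cite{KRS}]\label{thm:KRS}
Let $1<p_0<p_1<\infty$ and $1\le r_0,r_1<\infty$. The quasilinear operators mapping $L^{p_i,r_i}$ into $L^{p_i,\infty}$, $i=0,1$, are all bounded from $L^A$ to $L^B$ precisely when $A$ and $B$ satisfy one integral condition for each endpoint. At $p_0$ the condition is
\[
t^{p_0}\int_0^t\frac{B(s)}{s^{p_0+1}}\,ds\le A(Kt),\qquad t>0,
\]
if $r_0\ge p_0$, and it is a uniform bound for a product of two integrals if $r_0<p_0$.
\end{theorem}

Often there is no estimate at the critical exponent, and one knows instead how fast the norms grow near it. This is the subject of the second theorem.

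\begin{theorem}[Yano, \cite{Ya}]
Let $\mu$ and $\nu$ be finite and let $m>0$. If $T$ is sublinear and $\|Tf\|_p\le(p-1)^{-m}\|f\|_p$ for $1<p\le2$, then $T$ is bounded from $L(\log L)^m$ to $L^1$.
\end{theorem}

Yano's theorem has grown into the extrapolation theory of Jawerth and Milman \cite{JM}; see the survey and problem list \cite{AM}. There, restricted weak type bounds lead to an operator of Calder\'on type. Strong type bounds are treated by means of sum and intersection functors, or by comparison with restricted weak type bounds. This comparison is efficient for tempered blow-up at $p=1$ or $p=\infty$, and for some further rates \cite[Section 2]{AM}. Extrapolation to Orlicz spaces was studied in \cite{Si,Ke}, and blow-up at an interior exponent in \cite{ET,KM,CFK,AABC}. Berezhnoi \cite{Be} has sharp results for Lorentz spaces.

Both theorems address cases of one question: \emph{given any family of $L^p$ estimates, with prescribed constants, what are all the estimates that follow from it?} For two exponents the answer goes back to Calder\'on \cite{Ca} and Mityagin \cite{Mi}, and in greater generality to \cite{LS,Sp,Cw,Ov}. For general families, to our knowledge, there has been neither a description of the possible pairs $(f,Tf)$ nor a criterion for a general pair of Young functions. We give both.

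Let $\{E_\theta\}$ and $\{F_\sigma\}$ be two \emph{scales} of rearrangement invariant spaces with a common constant $H$, as defined in \S\ref{ss:scales}. The reader may take $E_{1/p}$ to be $L^p$ or $L^{p,1}$, and $F_{1/q}$ to be $L^q$ or $L^{q,\infty}$; then $H=1$. Any finite collection of Lorentz spaces $L^{p,r}$ with distinct $p\in(1,\infty)$ is also a scale.

Let $\Gamma$ be a nonempty set of index pairs $\alpha=(\theta_\alpha,\sigma_\alpha)$, and write $E_\alpha=E_{\theta_\alpha}$, $F_\alpha=F_{\sigma_\alpha}$. We assume that $\Gamma$ is \emph{monotone}: the product $(\theta_\alpha-\theta_\beta)(\sigma_\alpha-\sigma_\beta)$ is either always nonnegative or always nonpositive. Every subset of a line is monotone. Given numbers $N_\alpha$ with $\inf N_\alpha>0$, let $W=W(\Gamma,N;\mu,\nu)$ be the class of sublinear operators $T:S(X,\mu)\to M(Y,\nu)$ such that
\begin{equation}\label{eq:W}
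\|Tf\|_{F_\alpha}\le N_\alpha\|f\|_{E_\alpha}\qquad\text{for all }\alpha\in\Gamma .
\end{equation}
No regularity of $N$ is assumed. For $\gamma\in\Gamma$ and $t,t'>0$ put
\begin{equation}\label{eq:K}
\cK_\gamma(t,t';f)=\inf\sum_{\alpha}N_\alpha\max\bigl\{t^{\sigma_\gamma-\sigma_\alpha},\,t'^{\,\sigma_\gamma-\sigma_\alpha}\bigr\}\|f_\alpha\|_{E_\alpha},
\end{equation}
the infimum being over all decompositions of $f$ as a finite sum of functions $f_\alpha\in S(X,\mu)$. We write $h\prec f$ if
\begin{equation}\label{eq:prec}
\|h^*\chi_{(t,t')}\|_{F_\gamma}\le\cK_\gamma(t,t';f)\qquad\text{for all }\gamma\in\Gamma\text{ and }0<t<t'<\infty .
\end{equation}

\begin{mainthm}\label{thm:A}
\textup{(i)} If $T\in W$ and $f\in S(X,\mu)$, then $H^{-1}Tf\prec f$.

\textup{(ii)} Assume the disjointness condition \textup{(D)} of \S\ref{ss:scales}. It holds whenever each estimate in \eqref{eq:W} is of strong, weak or restricted weak type $(p,q)$ with $p\le q$. If $f\in S(X,\mu)$, $h\in S(Y,\nu)$ and $h\prec f$, then $h=C\,Tf$ for a linear $T\in W$, where $C$ depends only on $H$. If $f,h\ge0$, then $T$ can be chosen positive.
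\end{mainthm}

For the pair $(L^1,L^\infty)$, relation \eqref{eq:prec} reduces to $\int_0^th^*\le\int_0^tf^*$, and this is the Calder\'on--Mityagin theorem up to a constant. The point of Theorem~\ref{thm:A} is that $C$ does not depend on $\Gamma$ or $N$. It identifies all pairs of rearrangement invariant spaces between which the members of $W$ are bounded (Corollary~\ref{cor:ri}). For Orlicz spaces the answer is much simpler. We write $\tA$ for the complementary function of $A$.

\begin{mainthm}\label{thm:B}
Suppose $\sigma_\alpha\le\theta_\alpha$ for all $\alpha\in\Gamma$. For arbitrary Young functions $A$ and $B$ the following are equivalent:
\begin{enumerate}
\item every $T\in W$ is bounded from $L^A(X,\mu)$ to $L^B(Y,\nu)$;
\item there is $C$ such that, for all $T\in W$ and all $f\in S(X,\mu)$ with $\int_XA(|f|)\,d\mu\le1$,
\[
\int_YB(|Tf|/C)\,d\nu\le\int_XA(|f|)\,d\mu ;
\]
\item the rank one members of $W$ are uniformly bounded from $L^A$ to $L^B$; that is, there is $C$ such that, for all simple $u$ and $v$,
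\begin{equation}\label{eq:rank}
\|u\|_{\tA}\,\|v\|_B\le C\sup_{\alpha\in\Gamma}\frac{\|u\|_{E_\alpha'}\|v\|_{F_\alpha}}{N_\alpha}.
\end{equation}
\end{enumerate}
The best constants in \textup{(2)} and \textup{(3)} are comparable, within factors depending only on $H$. If $\sigma_\alpha=\theta_\alpha$ for all $\alpha$, the restriction on $\int_XA(|f|)\,d\mu$ can be dropped.
\end{mainthm}

On the diagonal, \eqref{eq:rank} can be evaluated. Let $P\subset[1,\infty]$ have at least two points and let $N:P\to(0,\infty)$ satisfy $\inf N>0$. Put
\begin{gather*}
\vp(\xi)=\inf_{p\in P}N(p)\xi^{1/p},\qquad\psi(y)=y\,\vp(1/y),\\
\omega(x)=\inf_{p\in P,\ p<\infty}\Bigl(\frac{N(p)}x\Bigr)^p,\qquad
\widetilde\omega(x)=\inf_{p\in P,\ p>1}\Bigl(\frac{N(p)}x\Bigr)^{p'}.
\end{gather*}
For $G\ge0$ and $L>0$, let $\Sigma_\omega(G,L)$ be the supremum of $\sum_iG(x_i)\omega(x_i)$ over all finite sequences $0<x_1<\dots<x_k\le L$ with $\omega(x_k)>0$ and
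\begin{equation}\label{eq:sep}
\omega\bigl(\sqrt{x_ix_{i+1}}\bigr)^2>e\,\omega(x_i)\,\omega(x_{i+1}),\qquad1\le i<k .
\end{equation}
Define $\Sigma_{\widetilde\omega}$ likewise. Finally, according to the scales in use, let
\begin{align*}
U(\xi,\kappa)&=\begin{cases}
\Sigma_{\widetilde\omega}\bigl(\tA(\kappa\,\cdot),\,\vp(\xi)/\xi\bigr),&E_{1/p}=L^p,\\[2pt]
\xi\tA\bigl(\kappa\vp(\xi)/\xi\bigr)+\int_\xi^\infty\tA(\kappa\vp'(x))\,dx,&E_{1/p}=L^{p,1},
\end{cases}\\
V(\xi,\lambda)&=\begin{cases}
\xi\,\Sigma_{\omega}\bigl(B(\lambda\,\cdot),\,\vp(\xi)\bigr),&F_{1/p}=L^p,\\[2pt]
B\bigl(\lambda\vp(\xi)\bigr)+\xi\int_{1/\xi}^\infty B(\lambda\psi'(y))\,dy,&F_{1/p}=L^{p,\infty}.
\end{cases}
\end{align*}

\begin{mainthm}\label{thm:C}
Every sublinear $T$ such that $\|Tf\|_{F_{1/p}}\le N(p)\|f\|_{E_{1/p}}$ for all $p\in P$ is bounded from $L^A(X,\mu)$ to $L^B(Y,\nu)$ if and only if there is $C$ with
\begin{equation}\label{eq:M}
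\min\{U(\xi,\kappa),V(\xi,\lambda)\}\le C\,\kappa\lambda\,\vp(\xi)\qquad\text{for all }\xi,\kappa,\lambda>0 .
\end{equation}
On probability spaces the same holds with $\tA$ and $B$ replaced in \eqref{eq:M} by $(\tA-1)_+$ and $(B-1)_+$.
\end{mainthm}

Two limits of these results should be stated. We do not treat non-monotone sets $\Gamma$. Also, all endpoint spaces are normed, so the non-normable weak type $(1,1)$ estimate is not among the admissible hypotheses.

The proofs rest on a structure theorem (Theorem~\ref{thm:blocks}): whatever a member of $W$ does to a given function is dominated by an almost block diagonal sum of rank one operators, each of which satisfies \emph{all} the estimates \eqref{eq:W}. The blocks come from a stopping time applied to the medians of $f^*$ with respect to a family of norms. This is related to the discretization of quasiconcave functions in two-space theory \cite{Ja,BK}. Its main ingredient, Lemma~\ref{lem:mono}, is a nonlinear analogue of the monotone likelihood ratio property of totally positive kernels \cite{Ka}. Testing on rank one operators has a model in Muckenhoupt's theorem on Hardy's inequality \cite{Mu}. The passage from norm to modular inequalities by dilation is the device used in \cite{KRS}.

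Section~\ref{sec:back} collects definitions. In Section~\ref{sec:W} we prove the structure theorem and Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and \ref{thm:C} are proved in Sections~\ref{sec:Orlicz} and \ref{sec:diag}. Section~\ref{sec:ex} works out an example, in which the norms blow up at an interior exponent.

\section{Background}\label{sec:back}

\subsection{}
Functions are real valued, and simple functions are understood to be integrable. An operator is \emph{sublinear} if $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$. Boundedness always refers to a norm inequality for simple functions.

We write $f^*$ for the decreasing rearrangement of $f$, $\mu_f$ for its distribution function, and $f^{**}(t)=t^{-1}\int_0^tf^*$. If $g$ is simple and $I_1,\dots,I_k$ are disjoint bounded intervals in $\R=(0,\infty)$, there are disjoint sets $G_i$, of measure $|I_i|$, such that $g\chi_{G_i}$ is equimeasurable with $g^*\chi_{I_i}$. We say that $G_i$ \emph{corresponds} to $I_i$.

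A rearrangement invariant (r.i.) space $E$ is a rearrangement invariant Banach function space on $\R$ in the sense of \cite{BS}. In particular, it has the Fatou property. Its associate space is $E'$, and $\|f\|_E=\|f^*\|_E$ for $f$ on any measure space. Replacing a function by its averages over disjoint sets of finite measure, and by $0$ elsewhere, does not increase any r.i.\ norm \cite[Chapter 2, Theorem 4.8]{BS}.

\subsection{}\label{ss:scales}
A function is \emph{$s$-flat} if it is constant on each member of a countable family of disjoint sets of measure $s$, and vanishes elsewhere. A family of r.i.\ spaces $E_\theta$, indexed by a subset of $[0,1]$, is a \emph{scale} with constant $H\ge1$ if
\[
\|\chi_{(0,1)}\|_{E_\theta}=1,\qquad\|f(\cdot/c)\|_{E_\theta}=c^\theta\|f\|_{E_\theta}\quad(c>0),
\]
and if, for $\theta\le\eta$ and $s>0$,
\begin{align}
s^{-\eta}\|f\|_{E_\eta}&\le Hs^{-\theta}\|f\|_{E_\theta}&&\text{when the support of $f$ has measure at most $s$},\label{eq:S1}\\
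s^{-\theta}\|f\|_{E_\theta}&\le Hs^{-\eta}\|f\|_{E_\eta}&&\text{when $f$ is $s$-flat}.\label{eq:S2}
\end{align}
By dilation it is enough to check these for $s=1$. The associate spaces $E'_\theta$, indexed by $1-\theta$, form a scale with the same constant. Indeed, a function with small support need only be paired with functions having that support, and a flat function with flat ones.

The spaces $L^p$, $1\le p\le\infty$, form a scale with $H=1$, by H\"older's inequality and the nesting of the $\ell^p$ spaces. So do the spaces $L^{p,1}$, normed by $\int_0^\infty\mu_f(\lambda)^{1/p}d\lambda$, with $L^{\infty,1}=L^\infty$: for $s=1$ we have $\mu_f\le1$ in \eqref{eq:S1}, and $\mu_f\in\{0\}\cup[1,\infty]$ in \eqref{eq:S2}. Hence so do their associates $L^{p,\infty}$, normed by $\sup_tt^{1/p}f^{**}(t)$. With this norm, $L^{1,\infty}$ means $L^1$. Finitely many spaces $L^{p,r}$, with distinct $p\in(1,\infty)$ and any $r\in[1,\infty]$, form a scale when suitably normed, by the standard inclusions between Lorentz spaces.

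The condition in Theorem~\ref{thm:A}(ii) is the following.
\begin{enumerate}
\item[(D)] For each $\alpha\in\Gamma$ there is $\rho\in[1,\infty]$ such that, for disjointly supported $g_1,\dots,g_n$,
\[
\bigl\|(\|g_j\|_{E_\alpha})_j\bigr\|_{\ell^\rho}\le\Bigl\|\sum_jg_j\Bigr\|_{E_\alpha}
\quad\text{and}\quad
\Bigl\|\sum_jg_j\Bigr\|_{F_\alpha}\le\bigl\|(\|g_j\|_{F_\alpha})_j\bigr\|_{\ell^\rho}.
\]
\end{enumerate}
The first inequality holds for $L^p$ and $L^{p,1}$ when $\rho\ge p$; for $L^{p,1}$, apply Minkowski's inequality to the functions $\mu_{g_j}^{1/p}$. By duality the second holds for $L^q$ and $L^{q,\infty}$ when $\rho\le q$. So (D) holds for these spaces when $p\le q$.

\subsection{}
A Young function $A:[0,\infty)\to[0,\infty]$ is convex and left continuous, vanishes at $0$, and is not identically $0$ or $\infty$ on $\R$. Its complementary function is $\tA(t)=\sup_{s\ge0}(st-A(s))$. The norm of $L^A$ is $\|f\|_A=\inf\{\lambda>0:\int A(|f|/\lambda)\le1\}$. Thus $\|f\|_A\le1$ if and only if $\int A(|f|)\le1$. We use the inequalities
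\begin{equation}\label{eq:dual}
\|u\|_{\tA}\le\sup\Bigl\{\int|uf|:\|f\|_A\le1\Bigr\}\le2\|u\|_{\tA};
\end{equation}
see \cite[Chapter 4, \S8]{BS}.

\subsection{}
We call $\Gamma$ \emph{increasing} if $(\theta_\alpha-\theta_\beta)(\sigma_\alpha-\sigma_\beta)$ is always nonnegative, and \emph{decreasing} otherwise. Order $\Gamma$ totally, so that $\alpha\le\beta$ implies $\theta_\alpha\le\theta_\beta$, together with $\sigma_\alpha\le\sigma_\beta$ in the increasing case and $\sigma_\alpha\ge\sigma_\beta$ in the decreasing case. For $t,t'>0$, let $t\preceq t'$ mean $t\le t'$ in the increasing case and $t\ge t'$ in the decreasing case. In both cases
\begin{equation}\label{eq:order}
t^{\sigma_\beta-\sigma_\alpha}\le t'^{\,\sigma_\beta-\sigma_\alpha}\qquad\text{if }\alpha\le\beta\text{ and }t\preceq t'.
\end{equation}
We put $Q=2H$ and
\[
\vp(s,t)=\inf_{\alpha\in\Gamma}N_\alpha s^{\theta_\alpha}t^{-\sigma_\alpha},\qquad s,t>0 .
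\]
This is positive because $\inf N_\alpha>0$.

\begin{lemma}\label{lem:ubp}
If every $T\in W$ is bounded from an r.i.\ space $E$ to an r.i.\ space $F$, then the positive linear members of $W$ are uniformly bounded from $E$ to $F$.
\end{lemma}

\begin{proof}
Otherwise there are positive linear $T_n\in W$ and simple $f_n\ge0$ with $\|f_n\|_E=1$ and $\|T_nf_n\|_F\ge4^n$. Then $T=\sum_{n\ge1}2^{-n}T_n$ belongs to $W$, and $\|Tf_n\|_F\ge2^n$.
\end{proof}

\section{Interpolation results for the class $W(\Gamma,N;\mu,\nu)$}\label{sec:W}

\subsection{A Calder\'on-type estimate}\label{ss:Ai}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}]
Fix $\gamma\in\Gamma$, $t<t'$ and a finite decomposition $f=\sum f_\alpha$. By the Fatou property it suffices to estimate $\|h^*\chi_{(t,t')}\|_{F_\gamma}$ for simple $h$ with $0\le h\le|Tf|$.

Choose $k\ge1$ with $kt<t'\le(k+1)t$. Let $G_1,\dots,G_k$ correspond, for $h$, to the intervals $((i-1)t,it)$, and let $\Pi$ be the operator of averaging over these sets. On $(it,(i+1)t)$ the function $h^*$ is at most the average of $h$ over $G_i$. Therefore
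\[
\|h^*\chi_{(t,t')}\|_{F_\gamma}\le\|\Pi h\|_{F_\gamma}\le\sum_\alpha\bigl\|\Pi|Tf_\alpha|\bigr\|_{F_\gamma}.
\]
Each $\Pi|Tf_\alpha|$ is $t$-flat and has support of measure at most $t'$. Use \eqref{eq:S1} with $s=t'$ if $\sigma_\alpha\le\sigma_\gamma$, and \eqref{eq:S2} with $s=t$ otherwise. This gives
\[
\bigl\|\Pi|Tf_\alpha|\bigr\|_{F_\gamma}\le H\max\{t^{\sigma_\gamma-\sigma_\alpha},t'^{\,\sigma_\gamma-\sigma_\alpha}\}\,N_\alpha\|f_\alpha\|_{E_\alpha}.
\]
Sum over $\alpha$ and take the infimum over decompositions.
\end{proof}

\subsection{Elementary operators}
An \emph{elementary operator} with parameters $s,t>0$ is an operator on $\R$ of the form
\[
Rg=\frac{v}{\vp(s,t)}\int_0^\infty ug ,
\]
where $u,v\ge0$ are simple functions with the following properties. First,
\begin{equation}\label{eq:elem}
\|u\|_{E'_\alpha}\le N_\alpha t^{-\sigma_\alpha}\quad\text{and}\quad\|v\|_{F_\alpha}\le N_\alpha s^{\theta_\alpha}\qquad\text{for all }\alpha\in\Gamma .
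\end{equation}
Second, $u$ is $s$-flat. Third, $v$ is $t$-flat if $\Gamma$ is increasing, and has support of measure at most $2t$ if $\Gamma$ is decreasing.

\begin{lemma}\label{lem:elem}
For an elementary operator, $\|u\|_{E_\gamma'}\|v\|_{F_\gamma}\le QN_\gamma\vp(s,t)$ for all $\gamma\in\Gamma$. Thus its norm from $E_\gamma$ to $F_\gamma$ is at most $QN_\gamma$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Gamma$. If $\alpha\le\gamma$, then \eqref{eq:S2} for the associate scale gives $s^{\theta_\gamma}\|u\|_{E'_\gamma}\le Hs^{\theta_\alpha}\|u\|_{E'_\alpha}$. If $\alpha\ge\gamma$, then $t^{-\sigma_\gamma}\|v\|_{F_\gamma}\le Qt^{-\sigma_\alpha}\|v\|_{F_\alpha}$, by \eqref{eq:S2} in the increasing case and by \eqref{eq:S1} in the decreasing case. Either way, \eqref{eq:elem} yields
\[
\|u\|_{E_\gamma'}\|v\|_{F_\gamma}\le QN_\gamma\,N_\alpha s^{\theta_\alpha}t^{-\sigma_\alpha}.
\]
Take the infimum over $\alpha$.
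\end{proof}

\subsection{A dyadic model}\label{ss:dyadic}
Let $\cS$ and $\cT$ be finite sets of consecutive integer powers of $2$, and put $D_s=[s,2s)$. Let $\cD$ be the space of functions $a=\sum_{s\in\cS}a_s\chi_{D_s}$. We write $a^{\ge s}$, $a^{\le s}$, $a^{[s,s']}$ and so on for the part of this sum whose indices are in the indicated range. By \eqref{eq:S1} and \eqref{eq:S2}, for $\alpha\le\beta$,
\begin{align}
s^{-\theta_\beta}\|a\|_{E_\beta}&\le Qs^{-\theta_\alpha}\|a\|_{E_\alpha}\qquad\text{if }a=a^{\le s},\label{eq:left}\\
s^{-\theta_\alpha}\|a\|_{E_\alpha}&\le Qs^{-\theta_\beta}\|a\|_{E_\beta}\qquad\text{if }a=a^{\ge s}.\label{eq:right}
\end{align}
For $a\in\cD$, define $K_\gamma(t,t';a)$ by \eqref{eq:K}, using decompositions in $\cD$. With the same decompositions, put
\[
P_t(a)=\inf\sum_\alpha N_\alpha t^{-\sigma_\alpha}\|a_\alpha\|_{E_\alpha}.
\]
We have $P_t(a)\ge|a_s|\vp(s,t)$ for each $s$, and
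\begin{equation}\label{eq:PK}
\max\{t^{\sigma_\gamma}P_t(a),\,t'^{\,\sigma_\gamma}P_{t'}(a)\}\le K_\gamma(t,t';a).
\end{equation}
Thus $P_t$ and $K_\gamma(t,t';\cdot)$ are norms on $\cD$. They are lattice norms, because a decomposition may be multiplied by any member of $\cD$ of modulus at most $1$.

\begin{lemma}\label{lem:mono}
Let $s\in\cS$, $t\preceq t'$ and $\gamma\in\Gamma$.
\begin{enumerate}
\item[(a)] If $a=a^{\ge s}$, then
\[
K_\gamma(t,t';a)\le QN_\gamma s^{\theta_\gamma}\frac{P_{t'}(a)}{\vp(s,t')}
\qquad\text{and}\qquad
\frac{P_t(a)}{\vp(s,t)}\le Q\,\frac{P_{t'}(a)}{\vp(s,t')}.
\]
\item[(b)] If $a=a^{\le s}$, then
\[
K_\gamma(t,t';a)\le QN_\gamma s^{\theta_\gamma}\frac{P_{t}(a)}{\vp(s,t)}
\qquad\text{and}\qquad
\frac{P_{t'}(a)}{\vp(s,t')}\le Q\,\frac{P_{t}(a)}{\vp(s,t)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In computing $P_{t'}(a)$ we may use pieces whose supports lie in that of $a$. By the triangle inequality for $K_\gamma$, the first assertion therefore follows if we show that, for every $a=a^{\ge s}$ and every $\alpha$,
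\[
K_\gamma(t,t';a)\le QN_\gamma s^{\theta_\gamma}\,\frac{N_\alpha t'^{\,-\sigma_\alpha}\|a\|_{E_\alpha}}{\vp(s,t')} .
\]
If $\alpha\le\gamma$, then $K_\gamma(t,t';a)\le N_\alpha t'^{\,\sigma_\gamma-\sigma_\alpha}\|a\|_{E_\alpha}$ by \eqref{eq:order}, and $t'^{\,\sigma_\gamma}\le N_\gamma s^{\theta_\gamma}/\vp(s,t')$. If $\alpha\ge\gamma$, then \eqref{eq:right} gives
\[
K_\gamma(t,t';a)\le N_\gamma\|a\|_{E_\gamma}\le QN_\gamma s^{\theta_\gamma}s^{-\theta_\alpha}\|a\|_{E_\alpha},
\]
and $s^{-\theta_\alpha}\le N_\alpha t'^{\,-\sigma_\alpha}/\vp(s,t')$. This proves the first assertion. Together with \eqref{eq:PK} it gives
\[
P_t(a)\le QN_\gamma s^{\theta_\gamma}t^{-\sigma_\gamma}\,\frac{P_{t'}(a)}{\vp(s,t')}.
\]
The second assertion follows on taking the infimum over $\gamma$.

(b) Interchange $t$ and $t'$, and the two cases. For $\alpha\ge\gamma$ the maximum in \eqref{eq:K} is attained at $t$, and for $\alpha\le\gamma$ we use \eqref{eq:left}.
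\end{proof}

\begin{lemma}\label{lem:stop}
Let $a\in\cD$ be nonnegative and nonzero. There are a partition of $\cT$ into consecutive $\preceq$-intervals $[t_j,t_j']$, $1\le j\le n$, points $s_1<\dots<s_n$ of $\cS$, and numbers $\kappa_j>0$, such that, with $s_{n+1}=\max\cS$,
\begin{align}
K_\gamma(t_j,t_j';a)&\le5Q^2\kappa_jN_\gamma s_j^{\theta_\gamma}\qquad\text{for all }\gamma\in\Gamma,\label{eq:stop1}\\
\kappa_j&\le10Q^2\,\frac{P_{t_j}\bigl(a^{[s_j,s_{j+1}]}\bigr)}{\vp(s_j,t_j)}.\label{eq:stop2}
\end{align}
\end{lemma}

\begin{proof}
Let $t_1$ be the $\preceq$-first point of $\cT$. Given $t_j$, let $s_j$ be the least $s\in\cS$ for which $P_{t_j}(a^{\le s})\ge\frac12P_{t_j}(a)$. By minimality and the triangle inequality we also have
\begin{equation}\label{eq:median}
P_{t_j}(a^{\ge s_j})\ge\tfrac12P_{t_j}(a).
\end{equation}
Put $\kappa_j=P_{t_j}(a)/\vp(s_j,t_j)$. Let $t_{j+1}$ be the first $t\in\cT$ after $t_j$ for which
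\begin{equation}\label{eq:stoprule}
\frac{P_t(a^{\ge s_j})}{\vp(s_j,t)}>4Q\kappa_j ,
\end{equation}
and let $t_j'$ be its predecessor. If there is no such $t$, put $n=j$ and let $t_j'$ be the last point of $\cT$.

Inequality \eqref{eq:stoprule} fails at $t_j'$. Apply Lemma~\ref{lem:mono}(a) to $a^{\ge s_j}$ and Lemma~\ref{lem:mono}(b) to $a^{\le s_j}$. We get
\[
K_\gamma(t_j,t_j';a)\le QN_\gamma s_j^{\theta_\gamma}(4Q\kappa_j+\kappa_j),
\]
which implies \eqref{eq:stop1}.

For $j=n$, \eqref{eq:stop2} follows from \eqref{eq:median}. Let $j<n$, and write $t=t_{j+1}$, $s=s_{j+1}$. By Lemma~\ref{lem:mono}(b) and \eqref{eq:stoprule},
\[
\frac{P_t(a^{\le s_j})}{\vp(s_j,t)}\le Q\kappa_j<\frac14\,\frac{P_t(a)}{\vp(s_j,t)} .
\]
On the other hand, $P_t(a^{\le s})\ge\frac12P_t(a)$. Hence $s>s_j$, and the function $a'=a^{(s_j,s]}$ satisfies $P_t(a')\ge\frac14P_t(a)$. Now apply Lemma~\ref{lem:mono}(a) to $a^{\ge s}$, and then Lemma~\ref{lem:mono}(b) to $a'$, both at the point $s$:
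\[
\frac{P_{t_j}(a^{\ge s})}{\vp(s,t_j)}\le Q\,\frac{P_t(a)}{\vp(s,t)}\le4Q\,\frac{P_t(a')}{\vp(s,t)}\le4Q^2\,\frac{P_{t_j}(a')}{\vp(s,t_j)} .
\]
It follows that $P_{t_j}(a^{\ge s_j})\le(1+4Q^2)P_{t_j}(a^{[s_j,s]})$. With \eqref{eq:median}, this proves \eqref{eq:stop2}.
\end{proof}

\subsection{The structure theorem}
Let $f\in S(X,\mu)$. Choose $\cS$ so that $f^*$ is constant on $[0,\delta]$, where $\delta=\min\cS$, and vanishes at $\max\cS$. The \emph{dyadic model} of $f$ is
\[
a=\sum_{s\in\cS}f^*(s/2)\chi_{D_s}.
\]
Let the sets $X_s$ correspond to the intervals $[s-\delta,2s-\delta)$, which are disjoint and cover the support of $f^*$. On such an interval $f^*\le f^*(s/2)$. Hence
\begin{equation}\label{eq:model}
\mu(X_s)=s,\qquad|f|\le\sum_{s\in\cS}a_s\chi_{X_s},\qquad a\le f^*(\cdot/4).
\end{equation}
For $h\in S(Y,\nu)$ we denote the analogous objects by $\cT$, $b$ and $Y_t$.

\begin{theorem}\label{thm:blocks}
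Let $f\ne0$ and $h$ be simple functions with $h\prec f$, and let $a$ and $b$ be their dyadic models. Then there are elementary operators $R_1,\dots,R_n$, given by functions $u_j$ and $v_j$, such that
\begin{equation}\label{eq:blocks}
b\le800\,Q^4\sum_{j=1}^nR_ja .
\end{equation}
The $v_j$ are disjointly supported linear combinations of the $\chi_{D_t}$, $t\in\cT$. The supports $I_j$ of the $u_j$ satisfy $I_j\cap I_k=\emptyset$ for $|j-k|\ge2$.
\end{theorem}

\begin{proof}
A decomposition of $a$ in $\cD$ can be moved to the sets $X_s$ and then multiplied by a simple function of modulus at most $1$, so as to give a decomposition of $f$. Thus $\cK_\gamma(t,t';f)\le K_\gamma(t,t';a)$. Let $t\le t'$ be points of $\cT$. Since $b\le h^*(\cdot/4)$, and all the exponents lie in $[0,1]$,
\begin{equation}\label{eq:bK}
\|b\chi_{[t,2t')}\|_{F_\gamma}\le4\|h^*\chi_{(t/4,t'/2)}\|_{F_\gamma}\le4\,\cK_\gamma(t/4,t'/2;f)\le16\,K_\gamma(t,t';a).
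\end{equation}

Apply Lemma~\ref{lem:stop}. Let $J_j$ be the union of the $D_t$ with $t$ in the $j$th interval of the partition, and put
\[
v_j=\frac{b\chi_{J_j}}{80Q^2\kappa_j}.
\]
By \eqref{eq:bK} and \eqref{eq:stop1}, $\|v_j\|_{F_\gamma}\le N_\gamma s_j^{\theta_\gamma}$ for all $\gamma$. In the increasing case $v_j$ is $t_j$-flat, and in the decreasing case it is supported in $(0,2t_j)$.

By the Hahn--Banach theorem there is $u_j\in\cD$ with
\[
\int u_j\,a^{[s_j,s_{j+1}]}=P_{t_j}\bigl(a^{[s_j,s_{j+1}]}\bigr),\qquad\int u_jg\le P_{t_j}(g)\quad(g\in\cD).
\]
Since $P_{t_j}$ is a lattice norm, we may take $u_j\ge0$ and $u_j=u_j^{[s_j,s_{j+1}]}$. Then $u_j$ is $s_j$-flat, and the supports have the stated property. Averaging an arbitrary $g\in E_\gamma$ over the intervals $D_s$ shows that $\|u_j\|_{E'_\gamma}\le N_\gamma t_j^{-\sigma_\gamma}$.

So $u_j$ and $v_j$ define an elementary operator $R_j$ with parameters $s_j,t_j$. By \eqref{eq:stop2},
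\[
b\chi_{J_j}=80Q^2\kappa_jv_j\le800\,Q^4R_ja .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
If $f=0$, then $h=0$. Otherwise let $S=\sum_jR_j$ be given by Theorem~\ref{thm:blocks}. If $j$ runs over the integers of one parity, then (D) and Lemma~\ref{lem:elem} give
\[
\Bigl\|\sum_jR_jg\Bigr\|_{F_\alpha}\le QN_\alpha\bigl\|(\|g\chi_{I_j}\|_{E_\alpha})_j\bigr\|_{\ell^\rho}\le QN_\alpha\|g\|_{E_\alpha}.
\]
So $S$ has norm at most $2QN_\alpha$ from $E_\alpha$ to $F_\alpha$.

Let the disjoint sets $X_s'$ correspond, for $f$, to the intervals $[s/4,s/2)$, $s\in\cS$. Put
\[
Lg=\sum_{s\in\cS}\Bigl(\frac4s\int_{X_s'}g\operatorname{sgn}f\,d\mu\Bigr)\chi_{D_s}.
\]
Then $Lf\ge a$. Also $\|Lg\|_{E_\alpha}\le4\|g\|_{E_\alpha}$, because $Lg$ is equimeasurable with a fourfold dilate of an average of $g\operatorname{sgn}f$.

Let $M$ be the linear map sending $\chi_{D_t}$ to $\chi_{Y_t}$ for $t\in\cT$. It preserves all r.i.\ norms. Hence $T_0=MSL/(8Q)$ belongs to $W$. By \eqref{eq:model} for $h$ and \eqref{eq:blocks}, $|h|\le6400\,Q^5\,T_0f$. It remains to multiply $T_0$ by a suitable function of modulus at most $1$. If $f,h\ge0$, every operator used here is positive.
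\end{proof}

\begin{corollary}\label{cor:ri}
Assume \textup{(D)}, and let $E$ and $F$ be r.i.\ spaces. Every $T\in W$ is bounded from $E$ to $F$ if and only if there is $C$ such that $\|h\|_F\le C\|f\|_E$ for all simple $f$ and $h$ with $h\prec f$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:A}(i) and the Fatou property. For necessity, apply Theorem~\ref{thm:A}(ii) to $|f|$ and $|h|$, and use Lemma~\ref{lem:ubp}.
\end{proof}

\section{Interpolation pairs of Orlicz spaces for the class $W(\Gamma,N;\mu,\nu)$}\label{sec:Orlicz}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $R$ be an elementary operator and let $c>0$. Define $R^c$ by replacing $u$ and $v$ with
\[
u^c=c^{-1}u(\cdot/c),\qquad v^c=v(\cdot/c),
\]
keeping the factor $1/\vp(s,t)$. Then $R^c(g(\cdot/c))=(Rg)(\cdot/c)$.

\begin{lemma}\label{lem:modular}
Suppose $\|R^cg\|_B\le C_1\|g\|_A$ for all elementary $R$, all $c\ge1$ and all simple $g$. Then statement \textup{(2)} of Theorem~\ref{thm:B} holds with $C=6400\,HQ^4C_1$. If the hypothesis holds for all $c>0$, then no restriction on $\int A(|f|)$ is needed.
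\end{lemma}

\begin{proof}
Let $g\ge0$ be simple, with $\int A(g)\le1/c$ for an admissible $c$. Then $\|g(\cdot/c)\|_A\le1$, so $\|(Rg)(\cdot/c)\|_B\le C_1$. This means that $\int B(Rg/C_1)\le1/c$. Taking the infimum of the admissible values of $1/c$, we obtain
\begin{equation}\label{eq:Rmod}
\int B(Rg/C_1)\le\int A(g)
\end{equation}
whenever $\int A(g)\le1$, and for all simple $g\ge0$ under the stronger hypothesis.

Let $T\in W$ and $f\ne0$, and let $h$ be simple with $0\le h\le|Tf|/H$. Then $h\prec f$, so Theorem~\ref{thm:blocks} applies. By \eqref{eq:model} and convexity, $\int A(a/8)\le\frac12\int A(|f|)$. The functions $R_ja=R_j(a\chi_{I_j})$ have disjoint supports, and no point lies in more than two of the $I_j$. Hence \eqref{eq:blocks} and \eqref{eq:Rmod} give
\[
\int_YB\Bigl(\frac h{6400\,Q^4C_1}\Bigr)\le\sum_j\int B\Bigl(\frac{R_j(a\chi_{I_j}/8)}{C_1}\Bigr)\le\sum_j\int_{I_j}A(a/8)\le\int_XA(|f|).
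\]
Now let $h$ increase to $|Tf|/H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Clearly (2) implies (1), with norms at most $C$.

Assume (1). Let $u\ge0$ and $v\ge0$ be nonzero simple functions on $X$ and $Y$, and let $m$ be the supremum in \eqref{eq:rank}. The operator $f\mapsto m^{-1}v\int uf\,d\mu$ is a positive linear member of $W$. By \eqref{eq:dual}, its norm from $L^A$ to $L^B$ is at least $m^{-1}\|u\|_{\tA}\|v\|_B$. So Lemma~\ref{lem:ubp} gives (3). If (2) holds with a constant $C$, this shows that (3) holds with the same constant.

Assume (3), and let $R$ be elementary. Let $c\ge1$, or let $c>0$ be arbitrary if $\sigma_\alpha=\theta_\alpha$ for all $\alpha$. By Lemma~\ref{lem:elem},
\[
\|u^c\|_{E_\alpha'}\|v^c\|_{F_\alpha}=c^{\sigma_\alpha-\theta_\alpha}\|u\|_{E_\alpha'}\|v\|_{F_\alpha}\le QN_\alpha\vp(s,t).
\]
By \eqref{eq:rank} and \eqref{eq:dual}, the norm of $R^c$ from $L^A$ to $L^B$ is at most $2CQ$. Lemma~\ref{lem:modular} now gives (2), and the last assertion of the theorem.
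\end{proof}

\subsection{Complements}

\begin{remark}[Probability spaces]\label{rem:finite}
Let $\mu(X)=\nu(Y)=1$. Put $B_1=(B-1)_+$, and let $A_1$ be the complementary function of $(\tA-1)_+$. Then the following are equivalent: statement (1) for $(A,B)$ on $X$ and $Y$; inequality \eqref{eq:rank} for $(A,B)$ and functions $u,v$ on $(0,1)$; and inequality \eqref{eq:rank} for $(A_1,B_1)$ and functions $u,v$ on $\R$.

To see this, note that $\int_0^1B(v^*)\le1$ forces $B_1(v^*)=0$ on $[1,\infty)$, while $B\le B_1+1$. Hence
\[
\|v\|_{B_1}\le\|v^*\chi_{(0,1)}\|_B\le2\|v\|_{B_1},
\]
and similarly for $\tA$. This gives the equivalence of the two forms of \eqref{eq:rank}. They follow from (1) exactly as above. Conversely, embed $X$ and $Y$ in spaces of infinite measure, and extend $T$ by $f\mapsto T(f\chi_X)$, setting it equal to $0$ off $Y$. Theorem~\ref{thm:B} gives $\|Tf\|_{B_1}\le C\|f\|_{A_1}$. For $f$ supported in $X$, the norms $\|f\|_{A_1}$ and $\|f\|_A$ are comparable by \eqref{eq:dual}.
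\end{remark}

\begin{remark}[Quasilinear operators]
Let $\Gamma$ be finite. Suppose that $T$ satisfies \eqref{eq:W} and, as in \cite{KRS}, only
\[
[T(f+g)]^*(t)\le C\,[(Tf)^*(ct)+(Tg)^*(ct)].
\]
If $f=\sum f_\alpha$, then $(Tf)^*\le C'\sum(Tf_\alpha)^*(c'\,\cdot)$, with constants depending also on the size of $\Gamma$. The argument of \S\ref{ss:Ai}, carried out on $\R$, then gives $Tf/C''\prec f$. Nothing else about $T$ was used to derive (1) from (3). So Theorem~\ref{thm:B} applies to these operators, and the class in Theorem~\ref{thm:KRS} is the case of two diagonal points.
\end{remark}

\begin{remark}[The lower triangle]
The assumption $\sigma_\alpha\le\theta_\alpha$ cannot be dropped from Theorem~\ref{thm:B}, for the same reason that the Marcinkiewicz theorem needs it \cite{Hu}. For small $\delta>0$, the operator $f\mapsto y^{-1-\delta}\int_0^yf$ is of weak type $(p,q)$ along the line $1/q=1/p+\delta$, but not of strong type. Yet \eqref{eq:rank} holds, with $A(t)=t^p$ and $B(t)=t^q$, at every point strictly between two weak type endpoints on this line. This follows from the multiplicative interpolation inequalities for $\|u\|_{p'}$ and $\|v\|_q$.
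\end{remark}

\section{The diagonal case}\label{sec:diag}

Now let $\Gamma=\{(1/p,1/p):p\in P\}$. This set is increasing, and $\vp(s,t)=\vp(s/t)$.

\subsection{Two extremal problems}
Define, with suprema over simple functions on $\R$,
\begin{align*}
U_0(\xi,\kappa)&=\sup\Bigl\{\int\tA(\kappa u):\ 0\le u\le\vp(\xi)/\xi,\ \ \|u\|_{E'_{1/p}}\le N(p)\text{ for all }p\in P\Bigr\},\\
V_0(\xi,\lambda)&=\sup\Bigl\{\xi\int B(\lambda v):\ 0\le v\le\vp(\xi),\ \ \|v\|_{F_{1/p}}\le N(p)\text{ for all }p\in P\Bigr\}.
\end{align*}

\begin{theorem}\label{thm:U0V0}
For arbitrary scales, the statements of Theorem~\ref{thm:B} hold if and only if there is $C$ such that
\begin{equation}\label{eq:M0}
\min\{U_0(\xi,\kappa),V_0(\xi,\lambda)\}\le C\kappa\lambda\vp(\xi)\qquad\text{for all }\xi,\kappa,\lambda>0 .
\end{equation}
\end{theorem}

\begin{proof}
For $s,t>0$ and $\xi=s/t$, relate pairs of nonnegative simple functions by
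\[
u=t^{-1}u_0(\cdot/t),\qquad v=v_0(\cdot/s).
\]
Then $u_0$ and $v_0$ compete in the definitions of $U_0$ and $V_0$ if and only if
\begin{equation}\label{eq:bdd}
\text{$u$ and $v$ satisfy \eqref{eq:elem},}\qquad u\le\vp(\xi)/s,\qquad v\le\vp(\xi).
\end{equation}
Moreover,
\begin{equation}\label{eq:scale}
\int\tA(\kappa tu)=t\int\tA(\kappa u_0),\qquad\int B(\lambda v)=t\xi\int B(\lambda v_0).
\end{equation}

Assume \eqref{eq:M0}, and let $u,v\ne0$ define an elementary operator. Each nonzero value of $u$ is taken on a set of measure at least $s$, and each nonzero value of $v$ on a set of measure at least $t$. So \eqref{eq:elem} implies \eqref{eq:bdd}. If $\kappa t\|u\|_{\tA}>1$ and $\lambda\|v\|_B>1$, then both quantities in \eqref{eq:scale} exceed $1$, and \eqref{eq:M0} gives $1/t\le C\kappa\lambda\vp(\xi)$. It follows that $\|u\|_{\tA}\|v\|_B\le C\vp(\xi)$. Thus every elementary operator has norm at most $2C$ from $L^A$ to $L^B$. On the diagonal, $R^c$ is itself elementary, with parameters $cs$ and $ct$. So Lemma~\ref{lem:modular} applies.

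Conversely, assume \eqref{eq:rank}. Let $u_0,v_0$ be competitors, and let $t>0$ satisfy
\[
\frac1t<\min\Bigl\{\int\tA(\kappa u_0),\ \xi\int B(\lambda v_0)\Bigr\}.
\]
Put $s=\xi t$. By \eqref{eq:scale}, $\|u\|_{\tA}\|v\|_B\ge1/(\kappa\lambda t)$. The $t$-flat function
\[
\bar v=\sum_{i\ge0}v^*(it)\chi_{[it,(i+1)t)}
\]
dominates $v^*$. Its first term is at most $\vp(\xi)\chi_{[0,t)}$, and the rest is dominated by a translate of $v^*$. Hence
\[
\|\bar v\|_{F_{1/p}}\le\vp(\xi)t^{1/p}+\|v\|_{F_{1/p}}\le2N(p)s^{1/p}.
\]
In the same way $u^*$ is dominated by an $s$-flat $\bar u$ with $\|\bar u\|_{E'_{1/p}}\le2N(p)t^{-1/p}$. So $\bar u/2$ and $\bar v/2$ define an elementary operator. Lemma~\ref{lem:elem} and \eqref{eq:rank} give $\|u\|_{\tA}\|v\|_B\le4CQ\vp(\xi)$. Therefore $1/t\le4CQ\kappa\lambda\vp(\xi)$, and \eqref{eq:M0} follows.
\end{proof}

\subsection{The case of Lorentz endpoints}

\begin{lemma}\label{lem:lorentz}
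If $E_{1/p}=L^{p,1}$, then $U_0=U$. If $F_{1/p}=L^{p,\infty}$, then $V_0=V$.
\end{lemma}

\begin{proof}
In the first case the constraints on $u\ge0$ say that
\[
\int_0^xu^*\le m(x):=\min\{x\vp(\xi)/\xi,\ \vp(x)\}\qquad\text{for all }x>0.
\]
The function $m$ is concave and nondecreasing, with $m(0+)=0$. It equals the first expression for $x\le\xi$ and the second for $x\ge\xi$. By the Hardy--Littlewood--P\'olya inequality, $\int\tA(\kappa u)\le\int\tA(\kappa m')=U(\xi,\kappa)$. Equality is approached by simple functions increasing to $m'$. The second case is the same, with $m(y)=\min\{y\vp(\xi),\psi(y)\}$ and the change of formula at $y=1/\xi$.
\end{proof}

\subsection{The case of Lebesgue endpoints}
Here we have to solve a moment problem, up to absolute constants.

\begin{lemma}\label{lem:moment}
Let $\Lambda\subset[1,\infty)$ be nonempty, let $M:\Lambda\to(0,\infty)$ satisfy $\inf M>0$, and put $\omega(x)=\inf_{p\in\Lambda}(M(p)/x)^p$. Let $G:[0,\infty)\to[0,\infty]$ with $G(0)=0$, and let $L>0$. The supremum of $\int G(v)$, over simple $v$ with $0\le v\le L$ and $\|v\|_p\le M(p)$ for all $p\in\Lambda$, lies between $\frac14\Sigma_\omega(G,L)$ and $15\,\Sigma_\omega(G,L)$.
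\end{lemma}

\begin{proof}
The function $g(z)=\log\omega(e^z)$ is an infimum of affine functions. So it is concave, and continuous on each compact interval on which it is finite. For $z\le z'$ in such an interval put
\[
d(z,z')=2g\Bigl(\frac{z+z'}2\Bigr)-g(z)-g(z').
\]
By concavity, $d$ does not decrease when $[z,z']$ is enlarged. Condition \eqref{eq:sep} says that $d(\log x_i,\log x_{i+1})>1$. For $p\in\Lambda$, the function $\ell_p(z)=p(\log M(p)-z)-g(z)$ is convex and nonnegative. We have $\inf_p\ell_p=0$ pointwise, and
\begin{equation}\label{eq:d}
\ell_p(z)+\ell_p(z')-2\ell_p\Bigl(\frac{z+z'}2\Bigr)=d(z,z').
\end{equation}

\emph{Lower bound.} Let the points $x_i=e^{z_i}$ satisfy \eqref{eq:sep}. Let $v$ take the value $x_i$ on a set of measure $\omega(x_i)/4$, and vanish elsewhere. Then
\[
\int\Bigl(\frac v{M(p)}\Bigr)^p=\frac14\sum_ie^{-\ell_p(z_i)} .
\]
On each side of a minimum point in $[z_1,z_k]$, the function $\ell_p$ is monotone. If $z_i$ and $z_{i+1}$ are on the same side, then \eqref{eq:d} gives $|\ell_p(z_i)-\ell_p(z_{i+1})|\ge d(z_i,z_{i+1})>1$. So the sum is at most $2/(1-e^{-1})<4$. Thus $v$ is admissible, and $\int G(v)=\frac14\sum_iG(x_i)\omega(x_i)$.

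\emph{Upper bound.} Let $v$ be admissible. By Chebyshev's inequality, $\omega>0$ at each nonzero value of $v$. Starting from the smallest, divide the logarithms of these values into consecutive groups $Z_1,Z_2,\dots$, each maximal subject to $d(\min Z_i,\max Z_i)\le1$.

For each $i$ choose $p$ with $\ell_p\le\frac12$ at the midpoint of $[\min Z_i,\max Z_i]$. By \eqref{eq:d} and convexity, $\ell_p\le2$ on this interval. That is, $1/\omega(x)\le e^2(x/M(p))^p$ when $\log x\in Z_i$. Let $x_i$ maximize $G\omega$ among these $x$. Then
\[
\int_{\{\log v\in Z_i\}}G(v)\le G(x_i)\omega(x_i)\int_{\{\log v\in Z_i\}}\frac1{\omega(v)}\le e^2G(x_i)\omega(x_i).
\]
By maximality of the groups, $d(\log x_i,\log x_{i+2})\ge d(\min Z_{i+1},\min Z_{i+2})>1$. So the $x_i$ with $i$ even satisfy \eqref{eq:sep}, and so do those with $i$ odd. Hence $\int G(v)\le2e^2\Sigma_\omega(G,L)$, and $2e^2<15$.
\end{proof}

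\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $F_{1/p}=L^p$. If $\infty\in P$, the constraint at $p=\infty$ in the definition of $V_0$ is redundant, because $\vp(\xi)\le N(\infty)$. So Lemma~\ref{lem:moment} gives $\frac14V\le V_0\le15V$. Similarly, if $E_{1/p}=L^p$, the constraint at $p=1$ in $U_0$ is redundant, because $\vp(\xi)/\xi\le N(1)$. Lemma~\ref{lem:moment}, applied to the exponents $p'$, gives $\frac14U\le U_0\le15U$. With Lemma~\ref{lem:lorentz}, this shows that \eqref{eq:M} is equivalent to \eqref{eq:M0} in all cases. The theorem follows from Theorem~\ref{thm:U0V0} and Remark~\ref{rem:finite}.
\end{proof}

\section{On blow-up at an interior exponent}\label{sec:ex}

Let $X$ and $Y$ be probability spaces, and fix $1<r<\infty$ and $m>0$. We consider sublinear operators such that
\begin{equation}\label{eq:blow}
\|Tf\|_p\le(p-r)^{-m}\|f\|_p,\qquad r<p\le r+1 .
\end{equation}
Theorem~\ref{thm:C} covers all Young functions. For those close to $t^r$, the criterion takes a form like Cianchi's, with the measure $d\tau/(\tau\log\tau)$ in place of $d\tau/\tau$. Call a positive measurable function $g$ on $[1,\infty)$ \emph{slow} if $g(\tau)\approx g(t)$ whenever $t\le\tau\le2t^2$. Implied constants in this section may depend on $r$, $m$, $A$ and $B$.

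\begin{theorem}\label{thm:interior}
Let $A(t)\approx t^rg_A(t)$ and $B(t)\approx t^rg_B(t)$ for large $t$, where $g_A$ and $g_B$ are slow. Every sublinear $T$ satisfying \eqref{eq:blow} is bounded from $L^A$ to $L^B$ if and only if
\begin{equation}\label{eq:interior}
\sup_{t\ge2}\ g_B(t)\left(\int_t^\infty\Bigl(\frac{(\log\tau)^{mr}}{g_A(\tau)}\Bigr)^{\frac1{r-1}}\frac{d\tau}{\tau\log\tau}\right)^{r-1}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:finite}, we must decide when \eqref{eq:rank} holds for nonincreasing simple $u,v\ge0$ on $(0,1)$.

A slow function lies between two powers of $\log(et)$, up to constants. We have $\|v\|_B^r\approx\int_0^1v(x)^rg_B(1/x)\,dx$. Indeed, if either side is at most $1$, then $v(x)\lesssim1/x$. For small $x$ with $v(x)\ge x^{-1/(2r)}$ we then have $g_B(v(x))\approx g_B(1/x)$. The remaining $x$ contribute a bounded amount to both $\int B(v)$ and $\int v^rg_B(1/x)\,dx$. The same argument applies to $\tA$, since $\tA(t)\approx t^{r'}g_A(t)^{1-r'}$ for large $t$.

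For $i\ge0$ put $\delta_i=2^{1-2^i}$ and $\Delta_i=(\delta_{i+1},\delta_i)$, and let
\begin{gather*}
x_i=2^{-im}\|u\|_{L^{r'}(\Delta_i)},\qquad y_i=\|v\|_{L^r(\Delta_i)},\\
b_i=g_B(1/\delta_i),\qquad c_i=\bigl(2^{imr}/g_A(1/\delta_i)\bigr)^{1/(r-1)} .
\end{gather*}
Then $b_{i+1}\approx b_i$, $c_{i+1}\approx c_i$, and
\[
\|u\|_{\tA}^r\|v\|_B^r\approx Z^{r-1}\sum_jb_jy_j^r,\qquad\text{where }Z=\sum_ic_ix_i^{r'} .
\]
Condition \eqref{eq:interior} is equivalent to
\begin{equation}\label{eq:discrete}
\sup_j\,b_j\Bigl(\sum_{i\ge j}c_i\Bigr)^{r-1}<\infty .
\end{equation}
Below we write $\varepsilon=1/r-1/p$, so that $\varepsilon\approx p-r$.

\emph{Necessity.} For $j<n$ take
\[
v=\delta_j^{-1/r}\chi_{(0,\delta_j)},\qquad u=\sum_{i=j+1}^n2^{im}\delta_i^{-1/r'}\chi_{(0,\delta_i)} .
\]
Then $\|u\|_{p'}\|v\|_p\le\sum_i2^{im}2^{-\varepsilon2^{i-1}}\lesssim(p-r)^{-m}$. Also $y_j\gtrsim1$, and $x_i\gtrsim1$ for $j<i\le n$. So \eqref{eq:rank} gives $b_j(\sum_{i=j+1}^nc_i)^{r-1}\lesssim1$, and \eqref{eq:discrete} follows.

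\emph{Sufficiency.} Suppose $\|u\|_{p'}\|v\|_p\le(p-r)^{-m}$ for $r<p\le r+1$. Take $p=r+2^{-i}$. Since $u\le\delta_{i+1}^{-1/p'}\|u\|_{p'}$ on $\Delta_i$, we have
\[
\|u\|_{L^{r'}(\Delta_i)}\le\delta_{i+1}^{-\varepsilon}\|u\|_{p'}\le4\|u\|_{p'} .
\]
Thus $x_i\|v\|_p\le4$. By H\"older's inequality, $\|v\|_r\le\|v\|_p$ and $y_j\le\delta_j^\varepsilon\|v\|_p$. Hence, with $\eta=1/(r(r+1))$,
\begin{equation}\label{eq:xy}
x_i^r\sum_jy_j^r\lesssim1,\qquad x_iy_j\lesssim2^{-\eta2^{j-i}} .
\end{equation}
The number $Z$ is finite because $u$ is simple. Choose $k$ so that the terms with $i\le k$ and those with $i\ge k$ each contribute at least half of $Z$. By \eqref{eq:discrete} and \eqref{eq:xy},
\[
Z^{r-1}\sum_{j\le k}b_jy_j^r\lesssim\sum_{j\le k}y_j^r\,b_j\Bigl(\sum_{i\ge j}c_ix_i^{r'}\Bigr)^{r-1}\lesssim\sup_ix_i^r\sum_jy_j^r\lesssim1 .
\]
For $j>k$ we use $b_jc_j^{r-1}\lesssim1$ and $c_i\le D^{j-i}c_j$, where $D$ is a constant. This gives
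\[
Z^{r-1}b_jy_j^r\lesssim b_j\Bigl(\sum_{i\le k}c_i(x_iy_j)^{r'}\Bigr)^{r-1}\lesssim\Bigl(\sum_{l\ge j-k}D^l2^{-\eta r'2^l}\Bigr)^{r-1}.
\]
The sum of the right side over $j>k$ is a finite constant. This proves \eqref{eq:rank}.
\end{proof}

\begin{example}
For large $t$, let
\[
A(t)\approx t^r(\log t)^{mr}(\log\log t)^\alpha,\qquad B(t)\approx t^r(\log\log t)^\beta .
\]
By Theorem~\ref{thm:interior}, the estimates \eqref{eq:blow} imply boundedness from $L^A$ to $L^B$ exactly when
\[
\alpha>r-1\qquad\text{and}\qquad\alpha\ge\beta+r-1 .
\]
In contrast, \eqref{eq:rank} holds for characteristic functions $u$ and $v$ as soon as $\alpha\ge\max\{\beta,0\}$. So, even for strong type hypotheses, the rank one test of Theorem~\ref{thm:B} cannot be reduced to a comparison of fundamental functions.
\end{example}

\end{document}
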